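\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Neumann to Steklov eigenvalues]
{Neumann to Steklov eigenvalues: a short proof via a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the mass of a ball concentrates at the boundary, the Neumann eigenvalues of the Laplace operator tend to the Steklov eigenvalues. Lamberti and Provenzano proved that they are of class $C^1$ up to the limit and computed their derivatives there. We give a short proof of this theorem, based on a Riccati equation which depends regularly on the thickness of the boundary layer. The derivative is the integral of a quadratic polynomial, and the eigenvalues turn out to be real analytic up to the limit.
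\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $B\subset\mathbb R^N$, $N\geq 2$, be the open unit ball, $\omega_N$ its volume and $\sigma_N=N\omega_N$ the area of $\partial B$. We fix a total mass $M>0$ and put $\rho=M/\sigma_N$. The Steklov problem
\begin{equation}\label{Ste}
\begin{cases}
\Delta u=0, & \text{in } B,\\
\frac{\partial u}{\partial\nu}=\lambda\rho u, & \text{on } \partial B,
\end{cases}
\end{equation}
has the eigenvalues $\lambda_l=l/\rho$, $l\in\mathbb N=\{0,1,2,\dots\}$. The eigenspace of $\lambda_l$ is the space $\mathcal P_l$ of homogeneous harmonic polynomials of degree $l$; see e.g., \cite{gipo}.

For $0<\eps<1$, we move the mass from $\partial B$ into $B$ according to the density
\begin{equation}\label{density}
\rho_\eps(x)=
\begin{cases}
\eps, & \text{if } |x|\le 1-\eps,\\
\tilde\rho_\eps, & \text{if } 1-\eps<|x|<1,
\end{cases}
\qquad
\tilde\rho_\eps=\frac{M-\eps\omega_N(1-\eps)^N}{\omega_N(1-(1-\eps)^N)},
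\end{equation}
which satisfies $\int_B\rho_\eps\,dx=M$. The corresponding Neumann problem, understood weakly in $H^1(B)$, is
\begin{equation}\label{Neu}
\begin{cases}
-\Delta u=\lambda\rho_\eps u, & \text{in } B,\\
\frac{\partial u}{\partial\nu}=0, & \text{on } \partial B.
\end{cases}
\end{equation}
We list its non-negative eigenvalues, repeated according to multiplicity, as
\[
0=\mu_0(\eps)<\mu_1(\eps)\le\mu_2(\eps)\le\cdots,
\]
and we denote by $\mu_j(0)$ the eigenvalues of \eqref{Ste}, listed in the same way. There are no other eigenvalues when $\tilde\rho_\eps\geq0$, in particular when $\eps$ is small. (If $M$ is small, then $\tilde\rho_\eps<0$ for some $\eps$. Our proof covers this case as well.)

It is known that $\mu_j(\eps)\to\mu_j(0)$ as $\eps\to0$; see \cite{arr,lapro15}. The main theorem of Lamberti and Provenzano \cite{lapro17}, announced in \cite{lapro15}, states that the eigenvalues are continuous on $[0,1[$ and of class $C^1$ near $\eps=0$, and that
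\begin{equation}\label{derivative}
\mu_j'(0)=\frac{2l\lambda_l}{3}+\frac{2\lambda_l^2}{N(2l+N)}
\qquad\text{whenever }\mu_j(0)=\lambda_l .
\end{equation}
Consequently each positive eigenvalue is strictly increasing near $\eps=0$. Their proof applies the Implicit Function Theorem to an equation involving cross-products of Bessel functions with arguments of order $\eps^{-1/2}$. Most of it is spent on expanding these products, by means of recursive formulas for their derivatives up to order four, and on estimating the remainders.

Other domains were treated later. Dalla Riva and Provenzano \cite{dapro} found the first order term for simple Steklov eigenvalues of planar domains by constructing approximate eigenfunctions. Bisterzo, Ognibene, Roychowdhury and Siclari \cite{bors} found it for $C^{1,1}$ domains, in any dimension and for any multiplicity, when the density is $1/\eps$ in the layer and zero elsewhere. They combine an abstract perturbation theory for bilinear forms with an analysis in Fermi coordinates. These results are expansions at $\eps=0$, and such an expansion does not by itself give $C^1$ regularity or monotonicity on an interval.

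In this paper we give a short proof of the full theorem of \cite{lapro17}, with real analyticity in place of $C^1$ regularity. From \cite{lapro17} we keep the plan of separating variables and using the Implicit Function Theorem. The difference is that we never solve the equation in the layer. We look for eigenfunctions $f(|x|)P(x)$ with $P\in\mathcal P_l$, and take a weighted logarithmic derivative of $f$ as the unknown. Once the layer is stretched to unit length, this unknown solves a Riccati equation which is analytic across $\eps=0$ and has a linear solution at $\eps=0$. Thus there are no remainders to estimate, and \eqref{derivative} follows from one differentiation. A count of multiplicities shows that no eigenvalue has been missed.

The individual tools are not new. The Riccati substitution is classical, and so is the passage from dimension $N$ to dimension $N+2l$ obtained by factoring out $P$ (cf. \cite[Ch.~IV]{stwe}). The stretched variable is the usual one for thin layers and appears in \cite{dapro}. We also include a direct proof of the continuity of the eigenvalues, so that no result of the papers above is needed. It follows the principle, developed by Girouard, Karpukhin and Lagac\'e \cite{gkl}, that convergence of densities in the dual of a Sobolev space implies convergence of eigenvalues.

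The theorem is proved in Section~\ref{sec:2}, where we also note that the argument applies to layers of non-constant density. Subsection~\ref{sec:cont} contains the continuity lemma and Subsection~\ref{sec:one} deals with $N=1$.

\section{Asymptotic behavior of Neumann eigenvalues}\label{sec:2}

We fix $l\geq1$ and set $d=N+2l$. For $P\in\mathcal P_l$ and $r=|x|$, the identities $\Delta P=0$ and $x\cdot\nabla P=lP$ give
\begin{equation}\label{shift}
\Delta\bigl(f(r)P\bigr)=r^{1-d}\bigl(r^{d-1}f'\bigr)'P,
\qquad
\frac{\partial}{\partial\nu}\bigl(f(r)P\bigr)=\bigl(f'(1)+lf(1)\bigr)P .
\end{equation}

To describe $f$ in the inner ball, we use the entire function
\[
\phi(z)=\sum_{n=0}^\infty a_nz^n,\qquad a_0=1,\quad a_n=-\frac{a_{n-1}}{2n(2n+d-2)} .
\]
By termwise differentiation, $f(r)=\phi(\kappa r^2)$ solves $(r^{d-1}f')'=-\kappa r^{d-1}f$ for every $\kappa\in\mathbb R$. (This $f$ is a normalized Bessel function, but only the coefficients $a_0$ and $a_1$ will enter the computation.) Choose $z_0>0$ such that $\phi>0$ on $]-z_0,z_0[$. On this interval the function $\psi=-2\phi'/\phi$ is analytic, and $\psi(0)=1/d$.

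In the layer, we use the function
\[
k(\eps)=\eps\tilde\rho_\eps=\frac{N\rho-\eps(1-\eps)^N}{1+(1-\eps)+\dots+(1-\eps)^{N-1}} .
\]
The last expression is analytic for $|\eps|<1$, and
\begin{equation}\label{k}
k(0)=\rho,\qquad k'(0)=\frac{(N-1)\rho}{2}-\frac1N .
\end{equation}
For $|\eps|<1$ and $|\lambda\eps|(1-\eps)^2<z_0$, we consider the Cauchy problem
\begin{equation}\label{Ric}
\begin{cases}
W'(t)=\lambda k(\eps)\,r^{d-1}+\eps\,r^{1-d}\,W(t)^2, & r=1-\eps+\eps t,\quad 0\le t\le1,\\[2pt]
W(0)=\lambda\eps(1-\eps)^d\,\psi\bigl(\lambda\eps(1-\eps)^2\bigr).
\end{cases}
\end{equation}
Its relation to problem \eqref{Neu} is the following.

\begin{prop}\label{implicit}
Let $0<\eps<1$. If the solution of \eqref{Ric} exists on $[0,1]$ and $W(1)=l$, then $\lambda$ is an eigenvalue of \eqref{Neu} of multiplicity at least $\dim\mathcal P_l$.
\end{prop}

\begin{proof}
Define $w(r)=\lambda\eps r^d\psi(\lambda\eps r^2)$ for $0\le r\le1-\eps$, and $w(1-\eps+\eps t)=W(t)$ for $0\le t\le 1$. The initial condition in \eqref{Ric} makes $w$ continuous. Hence
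\[
f(r)=\exp\Bigl(-\int_0^r s^{1-d}w(s)\,ds\Bigr)
\]
is positive and of class $C^1$ on $[0,1]$, and $r^{d-1}f'=-wf$.

For $r\le1-\eps$ we have $f(r)=\phi(\lambda\eps r^2)$, so that $(r^{d-1}f')'=-\lambda\eps r^{d-1}f$. For $r>1-\eps$, equation \eqref{Ric} reads $w'=\lambda\tilde\rho_\eps r^{d-1}+r^{1-d}w^2$, so that
\[
(r^{d-1}f')'=(-w'+r^{1-d}w^2)f=-\lambda\tilde\rho_\eps r^{d-1}f .
\]
Finally, $f'(1)=-W(1)f(1)=-lf(1)$. By \eqref{shift}, for every $P\in\mathcal P_l$ the function $f(|x|)P(x)$ satisfies the boundary condition in \eqref{Neu}, and satisfies the equation on both sides of the sphere $|x|=1-\eps$. Since it belongs to $C^1(\overline B)$, it is a weak solution. The map $P\mapsto fP$ is injective because $f>0$.
\end{proof}

We recall the theorem on the dependence of ordinary differential equations on parameters (see \cite[Ch.~1, \S\S7--8]{cole}). Suppose that the right-hand side and the initial datum of a Cauchy problem are real analytic in all variables and parameters, and that the solution exists on $[0,1]$ for one value of the parameters. Then it exists on $[0,1]$ for all nearby values and is real analytic in the parameters. Its derivatives with respect to them solve the differentiated Cauchy problem. The same is true with $C^1$ in place of real analytic.

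\begin{lem}\label{F}
For $(\lambda,\eps)$ in a neighborhood of $(\lambda_l,0)$ in $\mathbb R^2$, the solution of \eqref{Ric} exists on $[0,1]$ and $F(\lambda,\eps)=W(1)$ is real analytic. Moreover,
\[
F(\lambda,0)=\rho\lambda,\qquad
\partial_\eps F(\lambda_l,0)=-\frac{2l^2}{3}-\frac{2l\lambda_l}{Nd}.
\]
\end{lem}

\begin{proof}
The data of \eqref{Ric} are analytic, and for $\eps=0$ the solution is $W(t)=\rho\lambda t$. This proves everything except the last formula. At $(\lambda_l,0)$ we have $r=1$, $\partial_\eps r=t-1$ and $W=lt$. Therefore $Z=\partial_\eps W$ satisfies
\[
Z'(t)=\lambda_lk'(0)-l(d-1)(1-t)+l^2t^2,\qquad Z(0)=\frac{\lambda_l}{d}.
\]
Integrating and using \eqref{k} and $d-N=2l$, we get
\[
Z(1)=\frac{\lambda_l}{d}+\frac{l(N-1)}{2}-\frac{\lambda_l}{N}-\frac{l(d-1)}{2}+\frac{l^2}{3}
=-\frac{2l^2}{3}-\frac{2l\lambda_l}{Nd}.\qedhere
\]
\end{proof}

We can now prove the theorem of Lamberti and Provenzano.

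\begin{thm}\label{main}
For every $j\in\mathbb N$, the function $\mu_j$ is continuous on $[0,1[$. For every $l\in\mathbb N$, there exist $\delta_l>0$ and a real analytic function $\lambda_l(\cdot)$ on $]-\delta_l,\delta_l[$ such that $\mu_j(\eps)=\lambda_l(\eps)$ for all $\eps\in[0,\delta_l[$ and all $j$ with $\mu_j(0)=\lambda_l$. Moreover,
\begin{equation}\label{asymptotic}
\lambda_l(\eps)=\lambda_l+\left(\frac{2l\lambda_l}{3}+\frac{2\lambda_l^2}{N(2l+N)}\right)\eps+O(\eps^2),\qquad\text{as }\eps\to0 .
\end{equation}
\end{thm}

\begin{proof}
Continuity is proved in Lemma~\ref{cont} below. For $l=0$ we take $\lambda_0(\eps)=0$, so let $l\geq1$. By Lemma~\ref{F}, $F(\lambda_l,0)=l$ and $\partial_\lambda F(\lambda_l,0)=\rho\neq0$. The Implicit Function Theorem gives an analytic function $\lambda_l(\cdot)$ near zero such that $\lambda_l(0)=\lambda_l$, $F(\lambda_l(\eps),\eps)=l$ and
\[
\lambda_l'(0)=-\frac{\partial_\eps F(\lambda_l,0)}{\rho}=\frac{2l\lambda_l}{3}+\frac{2\lambda_l^2}{Nd}.
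\]
This is \eqref{asymptotic}.

Let $J=\{j:\mu_j(0)=\lambda_l\}$, which has $\dim\mathcal P_l$ elements, and let $I$ be the open interval with center $\lambda_l$ and length $1/\rho$. The functions $\mu_j$ are ordered and continuous at zero. Hence, for small $\eps>0$, we have $\mu_j(\eps)\in I$ if and only if $j\in J$. On the other hand, by Proposition~\ref{implicit}, the number $\lambda_l(\eps)\in I$ occurs at least $\dim\mathcal P_l$ times among the $\mu_j(\eps)$. Thus $\mu_j(\eps)=\lambda_l(\eps)$ for all $j\in J$.
\end{proof}

Since $\lambda_l'(\cdot)$ is continuous and $\lambda_l'(0)>0$ for $l\geq1$, we obtain the monotonicity result of \cite{lapro17}.

\begin{corol}
For every $j\geq1$, the function $\mu_j$ is strictly increasing on some interval $[0,\delta[$. In particular, $\mu_j(0)<\mu_j(\eps)$ for $0<\eps<\delta$.
\end{corol}

\begin{rem}
The introduction of \cite{lapro17} asks about other radial densities. Let $h\in C^1([0,1])$ with $h\geq0$ and $\int_0^1h\,dt=1$, and put $H(t)=\int_0^th\,ds$. Replace $\tilde\rho_\eps$ in \eqref{density} by $k(\eps)h(t)/\eps$, where $|x|=1-\eps+\eps t$ and $k(\eps)$ is again determined by the total mass $M$. Then $k(0)=\rho$ and $k'(0)=(N-1)\rho\int_0^1H\,dt-1/N$. In \eqref{Ric} the factor $k(\eps)$ becomes $k(\eps)h(t)$, and $W=lH$ at $(\lambda_l,0)$. The same proof shows that $\lambda_l(\cdot)$ is of class $C^1$ near zero, with
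\[
\lambda_l'(0)=l\lambda_l\int_0^1H(2-H)\,dt+\frac{2\lambda_l^2}{N(2l+N)} .
\]
Since $0\le H\le1$, local monotonicity holds for all such profiles.
\end{rem}

\subsection{Continuity of the eigenvalues}\label{sec:cont}

The following lemma is independent of the preceding results, and includes the convergence to the Steklov eigenvalues.

\begin{lem}\label{cont}
For every $j\in\mathbb N$, the function $\mu_j$ is continuous on $[0,1[$.
\end{lem}

\begin{proof}
For $u,v\in H^1(B)$, put $b_\eps(u,v)=\int_B\rho_\eps uv\,dx$ if $\eps>0$, and $b_0(u,v)=\rho\int_{\partial B}uv\,d\sigma$. These forms are compact, and the weak formulation of \eqref{Ste} and \eqref{Neu} is
\begin{equation}\label{weak}
\int_B\nabla u\cdot\nabla v\,dx=\lambda\,b_\eps(u,v)\qquad\text{for all }v\in H^1(B).
\end{equation}

{\it Step 1. The forms $b_\eps$ are continuous in norm for $\eps\in[0,1[$.}
Writing $\rho_\eps$ as a function of the radius, we set
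\[
V_0=0,\qquad V_\eps(x)=\frac{x}{|x|^N}\int_0^{|x|}\rho_\eps(s)s^{N-1}\,ds\quad\text{for }\eps>0 .
\]
For $\eps>0$ this field is Lipschitz, $\operatorname{div}V_\eps=\rho_\eps$, and $V_\eps\cdot\nu=\rho$ on $\partial B$. Hence
\[
b_\eps(u,v)=b_0(u,v)-\int_BV_\eps\cdot\nabla(uv)\,dx\qquad\text{for all }\eps\in[0,1[ .
\]
We have $V_\eps(x)=\eps x/N$ for $|x|\le1-\eps$, and across the layer the integral defining $V_\eps$ varies monotonically from $\eps(1-\eps)^N/N$ to $\rho$. Thus $|V_\eps|\le(1-\eps)^{1-N}\max\{1,\rho\}$. Also, $\eps\mapsto V_\eps(x)$ is continuous on $[0,1[$ for each $x\in B$. By dominated convergence, $\eps\mapsto V_\eps$ is continuous in $L^{2N}(B)$. The claim follows, since H\"older's inequality and the embedding $H^1(B)\subset L^{2N/(N-1)}(B)$ give
\[
|b_\eps(u,v)-b_\eta(u,v)|\le C\,\|V_\eps-V_\eta\|_{L^{2N}}\|u\|_{H^1}\|v\|_{H^1}.
\]

{\it Step 2. The Min-Max Principle.}
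Let $X=H^1(B)/\mathbb R$, with scalar product $\langle u,v\rangle=\int_B\nabla u\cdot\nabla v\,dx$. Since $b_\eps(1,1)=M$, the formula
\[
\langle T_\eps u,v\rangle=b_\eps(u,v)-M^{-1}b_\eps(u,1)\,b_\eps(v,1)
\]
defines a compact self-adjoint operator $T_\eps$ on $X$, which is continuous in norm by Step~1. Every class in $X$ has exactly one representative with $b_\eps(u,1)=0$. For $\lambda\ne0$, problem \eqref{weak} says precisely that $b_\eps(u,1)=0$ and $u=\lambda T_\eps u$ in $X$. Hence, for $j\geq1$,
\[
\frac1{\mu_j(\eps)}=\sup_{\substack{E\subset X\\ \dim E=j}}\ \min_{\substack{u\in E\\ \|u\|=1}}\langle T_\eps u,u\rangle .
\]
The right-hand side is positive. For $\eps=0$ this is known from \eqref{Ste}, and for $\eps>0$ it is seen by taking functions with zero mean supported in $|x|<1-\eps$. It follows that $|\mu_j(\eps)^{-1}-\mu_j(\eta)^{-1}|\le\|T_\eps-T_\eta\|$, which proves the lemma.
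\end{proof}

\begin{rem}
One may prefer to label the eigenvalues by the degree $l\geq1$ on the whole of $[0,1[$. Fix a spherical harmonic $Y$ of degree $l$. The functions $S(r)Y(\theta)$ form a closed subspace of $X$ which is invariant under $T_\eps$. By Step~2 applied to this subspace, the lowest positive eigenvalue with an eigenfunction of this form is continuous on $[0,1[$. It equals $\lambda_l$ at $\eps=0$, so for small $\eps$ it lies in $I$ and coincides with $\lambda_l(\eps)$. Thus Theorem~\ref{main} holds for this labeling too.
\end{rem}

\subsection{The case \texorpdfstring{$N=1$}{N=1}}\label{sec:one}

This case is treated in \cite{lapro17} by a separate computation, but here it needs no new argument. We have $B={]-1,1[}$ and $\omega_1=\sigma_1=2$, and the only Steklov eigenvalues are $0$ and $\lambda_1=2/M$.

\begin{thm}
If $N=1$, then $\mu_1$ is continuous on $[0,1[$ and real analytic up to $\eps=0$ for small $\eps$, and
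\[
\mu_1(\eps)=\lambda_1+\frac23(\lambda_1+\lambda_1^2)\eps+O(\eps^2),\qquad\text{as }\eps\to0 .
\]
For $j\geq2$, we have $\mu_j(\eps)\to+\infty$ as $\eps\to0$.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{cont} applies with the embedding $H^1(B)\subset L^\infty(B)$. The only change is that $T_0$ has rank one, so $1/\mu_j(\eps)\to0$ for $j\geq2$. The proofs of Proposition~\ref{implicit}, Lemma~\ref{F} and Theorem~\ref{main} then apply with $l=1$, $d=3$ and $P(x)=x$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{arr}
J.~M. Arrieta, A.~Jim\'enez-Casas and A.~Rodr\'{\i}guez-Bernal,
\emph{Flux terms and Robin boundary conditions as limit of reactions and potentials concentrating at the boundary},
Rev. Mat. Iberoam. \textbf{24} (2008), 183--211.

\bibitem{bors}
A.~Bisterzo, R.~Ognibene, P.~Roychowdhury and G.~Siclari,
\emph{On the stability of eigenvalues of varying bilinear forms in abstract Hilbertian settings and applications},
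preprint (2026), arXiv:2608.16788.

\bibitem{cole}
E.~A. Coddington and N.~Levinson,
\emph{Theory of Ordinary Differential Equations},
McGraw-Hill, New York, 1955.

\bibitem{dapro}
M.~Dalla Riva and L.~Provenzano,
\emph{On vibrating thin membranes with mass concentrated near the boundary: an asymptotic analysis},
SIAM J. Math. Anal. \textbf{50} (2018), 2928--2967.

\bibitem{gkl}
A.~Girouard, M.~Karpukhin and J.~Lagac\'e,
\emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems},
Geom. Funct. Anal. \textbf{31} (2021), 513--561.

\bibitem{gipo}
A.~Girouard and I.~Polterovich,
\emph{Spectral geometry of the Steklov problem},
J. Spectr. Theory \textbf{7} (2017), 321--359.

\bibitem{lapro15}
P.~D. Lamberti and L.~Provenzano,
\emph{Viewing the Steklov eigenvalues of the Laplace operator as critical Neumann eigenvalues},
in: Current Trends in Analysis and Its Applications, Birkh\"auser, Cham, 2015, 171--178; arXiv:1410.0517.

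\bibitem{lapro17}
P.~D. Lamberti and L.~Provenzano,
\emph{Neumann to Steklov eigenvalues: asymptotic and monotonicity results},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{147} (2017), 429--447; arXiv:1602.06078.

\bibitem{stwe}
E.~M. Stein and G.~Weiss,
\emph{Introduction to Fourier Analysis on Euclidean Spaces},
Princeton University Press, Princeton, 1971.

\end{thebibliography}

\end{document}
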